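# An elementary proof of the Falconer estimate for circular and cinematic Furstenberg sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie recently proved that circular and smooth cinematic $(u,v)$-Furstenberg sets have Hausdorff dimension at least $u+1$ when $2u+v\ge3$. That proof rests on refined decoupling for the cone and for Fourier integral operators. We give one short proof of both results, using no decoupling. The only Fourier analysis is an $L^2$ estimate for points and straight lines in the plane, which we prove.

## 1. Introduction

Let $0<u\le1$ and $0<v\le3$. Given a family of plane curves $\Sigma_z$ with parameter $z\in\mathbb R^3$, a set $F\subset\mathbb R^2$ is a *$(u,v)$-Furstenberg set* if $\dim(F\cap\Sigma_z)\ge u$ for all $z$ in a set of dimension at least $v$. Dimension always means Hausdorff dimension, and no measurability is assumed. We consider two kinds of families.

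* *Circles*, parametrized by centre and radius.
* *Smooth cinematic families* $\Sigma_z=\{(t,g(z,t)):t\in I\}$, $z\in Z$. Here $Z\subset\mathbb R^3$ and $I\subset\mathbb R$ are open, $g$ is smooth, and $\det\partial_z(g,g_t,g_{tt})\ne0$. This covers the cinematic families of [X].

**Theorem 1.** *Put $\gamma=\min\{1,\,2u+v-2\}$. Every circular or smooth cinematic $(u,v)$-Furstenberg set satisfies $\dim F\ge u+\gamma$. In particular,*
$$\dim F\ge u+1\qquad\text{whenever } 2u+v\ge3 .$$

### Previous results

Wolff [W1, W2] settled the circular case $u=1$. Liu [L] and Fässler–Liu–Orponen [FLO] proved $\dim F\ge u+\max\{v/3,\min\{u,v\}\}$ for circles, and Zahl [Z] proved $\dim F\ge u+\min\{u,v\}$ for cinematic curves. Gan–Guth–Maldague [GGM] used decoupling to prove the analogue of Theorem 1 for restricted projections.

Green–Harris–Ou–Ren–Tammen [GHORT] conjectured the bound $u+1$ for $2u+v\ge3$. They proved it for $3u+v\ge4$ by local smoothing, and for circles also when $3u+2v\ge6$, by trilinear restriction. Xie [X] obtained the full range, for circles and for cinematic curves.

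To my knowledge, Xie's is the only previous proof. It combines refined decoupling for the cone, which rests on the Bourgain–Demeter theorem, with an induction on scales through refinements of curve–rectangle–ball configurations. The cinematic case needs a further argument, with wave packets and variable-coefficient refined decoupling.

### What is new

The contribution of this paper is the proof. Its outside inputs are textbook facts: Frostman's lemma, basic properties of Shannon entropy, Plancherel's theorem, and almost everywhere differentiability of monotone and Lipschitz functions. It uses no decoupling, local smoothing, restriction or tangency theorem. Circles and cinematic curves are treated together, and only three derivatives of the curves are used.

The bound $3u+v-2$ below the threshold is not stated in [X] and comes at no extra cost. It is weaker than the bound conjectured in [GHORT] for that range. The case $u=1$ gives a new proof of Wolff's dimension theorem.

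### The idea

Choose a random curve $y=f(t)$ and a random point of $F$ on it. Let $H(i,j,k,m)$ be the normalized entropy of $f,f',f''$ and $t$, observed at resolutions $\delta^i,\delta^j,\delta^k,\delta^m$. An arc of length $\delta^m$ and thickness $\delta^i$ corresponds to the point $(i,i-m,i-2m,m)$.

Submodularity of entropy forces $H$ to be differentiable in all four variables at almost every such point (§5). Call the gradient $(a,b,c,\tau)$. The point–line estimate, applied once to $f$ and once to $f'$, shows that either $a=1$ or $b,c\le1-\tau$ (§4). Integrating this alternative gives the theorem (§6).

The point–line estimate is the high–low inequality of Roth [R] and Guth–Solomon–Wang [GSW], in a form close to that of Cohen–Pohoata–Zakharov [CPZ]. Fu and Ren [FR] used the high–low method for linear Furstenberg sets. Encoding a configuration by a Lipschitz "branching function" is standard (see [OS]), and our $H$ is a second-order analogue of the phase-space branching function of [CPZ]. Coordinatewise monotonicity is also used to obtain differentiability in OpenAI's work on the Kakeya problem, as described in [Y, §7.2].

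## 2. Discretization

Write $J_tf=(f(t),f'(t),f''(t))$. Let $\mathcal G$ be a bounded subset of $C^3[0,1]$ such that
$$\|f-\tilde f\|_{C^3}\le K\,|J_tf-J_t\tilde f|\qquad(f,\tilde f\in\mathcal G,\ t\in[0,1]).\tag{1}$$
Implicit constants may depend on $\mathcal G$ and $K$.

**Proposition 2.** *For each $\delta$ in a sequence tending to $0$, let $(f,t)$ be a finitely supported random element of $\mathcal G\times[0,1)$. Suppose that*
$$\mathbb P(J_0f\in B)\le\delta^{-o(1)}r^v,\qquad \mathbb P(t\in I\mid f)\le\delta^{-o(1)}r^u,\tag{2}$$
*uniformly over $r\in[\delta,1]$, balls $B$ of radius $r$, and intervals $I$ of length $r$. If the possible values of $(t,f(t))$ are covered by at most $\delta^{-\alpha}$ squares of side $\delta$, then $\alpha\ge u+\gamma$.*

*Proof of Theorem 1 from Proposition 2.* Apart from two points, a circle consists of the graphs $g(z,t)=z_2\pm\sqrt{z_3^2-(t-z_1)^2}$. These satisfy $\det\partial_z(g,g_t,g_{tt})\neq0$, because the formulas for the centre and radius of curvature recover $z$ smoothly from $(t,g,g_t,g_{tt})$.

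So in both cases the domain of $g$ is covered by countably many products of a closed ball and a compact interval on which the maps $z\mapsto(g,g_t,g_{tt})(z,t)$ are uniformly bi-Lipschitz. After the interval is rescaled to $[0,1]$, the functions $g(z,\cdot)$ from one such product satisfy (1).

Since $u+\gamma$ is continuous in $(u,v)$, we may decrease $u$ and $v$ slightly. By countable stability of dimension, we may then assume that there are $\kappa>0$ and a family $\mathcal G$ as above with
$$\mathcal H^v_\infty(J_0\mathcal G)>\kappa,\qquad \mathcal H^u_\infty\{t\in[0,1):(t,f(t))\in F\}>\kappa\quad(f\in\mathcal G).$$

Let $\alpha>\dim F$, and let $n_0$ be so large that $\sum_{n\ge n_0}n^{-2}<\kappa$. Cover $F$ by sets $F_n$, $n\ge n_0$, where $F_n$ is a union of at most $2^{\alpha n}$ squares of side $2^{-n}$. Two applications of subadditivity of Hausdorff content give $n\ge n_0$ and $\mathcal G'\subset\mathcal G$ with
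$$\mathcal H^v_\infty(J_0\mathcal G')\ge n^{-2},\qquad \mathcal H^u_\infty\{t\in[0,1):(t,f(t))\in F_n\}\ge n^{-2}\quad(f\in\mathcal G').$$

Put $\delta=2^{-n}$. Any bounded set $A$ with $\mathcal H^s_\infty(A)\ge n^{-2}$ carries a finitely supported probability measure giving mass $O(n^2r^s)$ to balls of radius $r\ge\delta$. To see this, apply Frostman's lemma to the union of the closed $\delta$-cubes meeting $A$, and move the mass of each cube to a point of $A$ in that cube.

Use such measures to choose first $f\in\mathcal G'$ and then $t$. Then (2) holds and $(t,f(t))\in F_n$. Since $n_0$ can be arbitrarily large, Proposition 2 gives $\alpha\ge u+\gamma$. ∎

The rest of the paper proves Proposition 2.

## 3. The entropy function

Let $e_1,\dots,e_4$ be the standard basis of $\mathbb R^4$. Order $\mathbb R^4$ coordinatewise, and write $\vee$ for the coordinatewise maximum. The convex cone
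$$\mathcal C=\{(i,j,k,m):\ 0\le i-j\le m,\ \ 0\le j-k\le m\}$$
is closed under $\vee$ and under increasing $m$. Negative $i,j,k$ are allowed.

Put $[y]_s=\delta^s\lfloor\delta^{-s}y\rfloor$, coordinatewise for vectors, and put $t_m=[t]_m$. For $x=(i,j,k,m)\in\mathcal C$ define the random variable
$$X_x=\big(t_m,\ [f(t_m)]_i,\ [f'(t_m)]_j,\ [f''(t_m)]_k\big).$$

Write $U\approx V$ if each value of either random variable is compatible with only $O(1)$ values of the other. In that case the Shannon entropies $\operatorname{Ent}U$ and $\operatorname{Ent}V$ differ by $O(1)$, and the largest atoms of $U$ and $V$ have comparable probabilities.

**Lemma 3.** *Let $x=(i,j,k,m)$ and $x'$ lie in $\mathcal C$.*

(a) *Let $\beta$ be a difference of two elements of $\mathcal G$. Suppose that $|\beta|\lesssim\delta^i$, $|\beta'|\lesssim\delta^j$ and $|\beta''|\lesssim\delta^k$ at some point. Then $\|\beta\|_{C^3}\lesssim\delta^k$, and the three bounds hold within distance $O(\delta^m)$ of that point.*

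(b) *$X_{x+se_4}\approx(X_x,t_{m+s})$ for $s\ge0$, and $X_{x\vee x'}\approx(X_x,X_{x'})$.*

(c) *Each value of $X_x$ is compatible with $O(\delta^{-|x-x'|_1})$ values of $X_{x'}$.*

*Proof.* (a) The $C^3$ bound follows from (1), since $i\ge j\ge k$. Now apply the mean value theorem twice, using $k+m\ge j$ and $j+m\ge i$.

(b) The value of $t_{m+s}$ leaves $O(1)$ choices for $t_m$, and $|t_m-t_{m+s}|\le\delta^m$. By (a), two functions whose jets agree to precision $(\delta^i,\delta^j,\delta^k)$ at one of these times agree to comparable precision at the other. This proves the first statement. It also reduces the second to the case where $x$ and $x'$ have the same last coordinate. In that case $X_x$, $X_{x'}$ and $X_{x\vee x'}$ are roundings of the same numbers, and the statement is clear.

(c) Pass from $X_x$ to $X_{x\vee x'}$ by first refining $t$, using (b), and then refining the three roundings. ∎

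### Making the distributions flat

Let $x^1,x^2,\dots$ be dense in $\mathcal C$, and fix $N$ for the moment. For $l\le N$, the variable $X_{x^l}$ takes $\delta^{-O_N(1)}$ values. Hence, with probability at least $1/2$, all $N$ of these variables take values that have probability at least $\delta^{O_N(1)}$.

For small $\delta$, dyadic pigeonholing now gives numbers $\lambda_l$ and an event $\Omega$ with $\mathbb P(\Omega)\ge(\log\frac1\delta)^{-N-1}$, such that each value of $X_{x^l}$ occurring on $\Omega$ has probability in $[\lambda_l,2\lambda_l]$. Delete from $\Omega$ the outcomes whose $f$ satisfies $\mathbb P(\Omega\mid f)<\mathbb P(\Omega)/2$. This removes at most half of its mass. From now on we condition on the remaining event.

Let $N\to\infty$ sufficiently slowly as $\delta\to0$. Then (2) still holds. Moreover, $X_{x^l}$ now takes at most $1/\lambda_l$ values, each with probability at most $\delta^{-o(1)}\lambda_l$. Thus $\operatorname{Ent}X_{x^l}=\log(1/\lambda_l)+o(\log\frac1\delta)$.

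Pass to a subsequence along which $\operatorname{Ent}X_{x^l}/\log\frac1\delta$ converges for every $l$. By Lemma 3(c) and density, there is a function $H$ on $\mathcal C$ such that, locally uniformly in $x$,
$$\operatorname{Ent}X_x=(H(x)+o(1))\log\tfrac1\delta,\qquad \max_Q\mathbb P(X_x=Q)\le\delta^{H(x)-o(1)}.\tag{3}$$

### Properties of $H$

For $h>0$ write $\Delta_n^hH(x)=H(x+he_n)-H(x)$.

**(H1)** *$H$ is nondecreasing and $1$-Lipschitz for the $\ell^1$ norm. It depends on $j$ and $k$ only through $\max\{j,0\}$ and $\max\{k,0\}$.*

This follows from Lemma 3(b), Lemma 3(c) and the boundedness of $\mathcal G$.

**(H2)** *If $x\le x'$ and $x_n=x'_n$, then $\Delta_n^hH(x')\le\Delta_n^hH(x)$, provided the four points involved lie in $\mathcal C$.*

By Lemma 3(b), this is the limit of the inequality
$$\operatorname{Ent}(X_{x+he_n}\mid X_x,X_{x'})\le\operatorname{Ent}(X_{x+he_n}\mid X_x).$$

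**(H3)** *Put $\varphi(m)=H(1,1,1,m)-H(1,1,1,0)$. For $i,m\in[0,1]$,*
$$H(i,i,i,0)\ge vi,\qquad \varphi(m)\ge um,\qquad H(1,0,-1,1)\le\alpha .$$

Since $t_0=0$, the variable $X_{(i,i,i,0)}$ is a rounding of $J_0f$, so the first bound follows from (2). The second follows from Lemma 3(b), (2), and $\operatorname{Ent}(t_m\mid X_{(1,1,1,0)})\ge\operatorname{Ent}(t_m\mid f)$. For the third, a $\delta$-square containing $(t,f(t))$ leaves $O(1)$ choices for $X_{(1,0,-1,1)}$.

We will study $H$ near the edge of $\mathcal C$ formed by the points
$$\mathbf x(i,m)=(i,\ i-m,\ i-2m,\ m).$$
We say that $H$ is *differentiable* at $x\in\mathcal C$, with gradient $(a,b,c,\tau)$, if
$$H(w)=H(x)+(a,b,c,\tau)\cdot(w-x)+o(|w-x|)\qquad(w\to x,\ w\in\mathcal C).$$
Since $\mathcal C$ is convex with nonempty interior, the gradient is unique. By (H1), its entries lie in $[0,1]$.

## 4. Points and lines

For a finite measure $\mu$ on $\mathbb R^2$, put $\|\mu\|_r^2=\sum_D\mu(D)^2$, where $D$ runs over the half-open squares of the $r$-grid.

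**Lemma 4 (high–low inequality).** *Let $\mu,\nu$ be finite measures on $[-C,C]^2$, and let $0<\rho<1$. Then*
$$(\mu\times\nu)\big\{((T,Y),(A,B)):|Y-A-BT|\le C\rho\big\}\lesssim_C\rho\sum_{r\in[\rho,1]\text{ dyadic}}r^{-3/2}\|\mu\|_r\|\nu\|_r .$$

*Proof.* The weight $\omega(\zeta)=(1+|\zeta|^2)^{-2}$ on $\mathbb R^2$ has a bounded, rapidly decreasing Fourier transform. Hence
$$\int|\hat\mu(\zeta)|^2\omega(r\zeta)\,d\zeta=r^{-2}\iint\hat\omega\Big(\frac{p-p'}r\Big)\,d\mu(p)\,d\mu(p')\lesssim r^{-2}\|\mu\|_r^2,\tag{4}$$
and likewise for $\nu$.

Choose a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[-C,C]$ and $\operatorname{supp}\hat\chi\subset[-1,1]$. The quantity to be estimated is at most
$$\iint\chi(T)\,\chi\Big(\frac{Y-A-BT}\rho\Big)\,d\nu\,d\mu=\rho\int G\,d\mu,$$
where
$$G(T,Y)=\chi(T)\int\hat\chi(\rho\xi)\,\hat\nu(\xi,T\xi)\,e^{2\pi\mathrm i\xi Y}\,d\xi .$$
The frequencies $|\xi|\le1$ contribute $O(\|\mu\|_1\|\nu\|_1)$ to $\int G\,d\mu$.

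For dyadic $r\in[\rho,1]$, let $G_r$ be the part of $G$ with $1/r<|\xi|\le2/r$. Apply Plancherel's theorem in $Y$ and substitute $\zeta=(\xi,T\xi)$. We have $d\zeta=|\xi|\,d\xi\,dT$ and $\chi(T)^2\lesssim\omega(r\zeta)$, so
$$\|G_r\|_{L^2}^2\lesssim r\int|\hat\nu(\zeta)|^2\omega(r\zeta)\,d\zeta\lesssim r^{-1}\|\nu\|_r^2 .$$
The function $G_r$ is a superposition of the functions $\chi(T)e^{2\pi\mathrm i\xi(Y-BT)}$ with $|\xi|\le 2/r$ and $|B|\le C$. Its Fourier transform is therefore supported in a ball of radius $O(1/r)$ about the origin. Cauchy–Schwarz and (4) give
$$\Big|\int G_r\,d\mu\Big|\lesssim\|G_r\|_{L^2}\,r^{-1}\|\mu\|_r\lesssim r^{-3/2}\|\mu\|_r\|\nu\|_r .$$
Summing over $r$ proves the lemma. ∎

**Lemma 5.** *Suppose that $m>0$ and that $H$ is differentiable at $x=\mathbf x(i,m)$, with gradient $(a,b,c,\tau)$. If $a<1$, then $b\le1-\tau$ and $c\le1-\tau$.*

*Proof.* We apply Lemma 4 to the graphs of $f^{(d)}$, for $d=0$ and for $d=1$. Fix $0<\eta\le m$. Let $y=x+\eta e_3$ if $d=0$, and let $y=x$ if $d=1$. In both cases the points
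$$p(s)=y+s(e_{d+1}+e_4),\qquad \ell(s)=y+s(e_{d+1}+e_{d+2})\qquad(0\le s\le\eta)$$
lie in $\mathcal C$.

*Straightening the curves.* Let $Q=X_y$. For each value of $Q$, fix a function $f_Q$ that occurs together with that value. Put
$$\psi(\theta)=\delta^{-(i-dm)}(f-f_Q)^{(d)}(t_m+\delta^m\theta),\qquad T=\delta^{-m}(t-t_m)\in[0,1).$$
By Lemma 3(a), $\psi$ and $\psi'$ are $O(1)$ for $|\theta|\le1$, wherever they are defined. The same lemma gives
$$|\psi''|\lesssim\delta^{-i+2m}\,\delta^{i-2m+\eta}=\delta^\eta\quad(d=0),\qquad |\psi''|\lesssim\delta^{-i+3m}\,\delta^{i-2m}\le\delta^\eta\quad(d=1).$$
So the point $P=(T,\psi(T))$ lies within $O(\delta^\eta)$ of the line with coefficients $L=(\psi(0),\psi'(0))$.

For $0\le s\le\eta$ we have
$$P_s:=(Q,[P]_s)\approx X_{p(s)},\qquad L_s:=(Q,[L]_s)\approx X_{\ell(s)}.\tag{5}$$
The second relation is immediate, since $Q$ determines $t_m$ and $f_Q$. For the first, Lemma 3(b) gives
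$$X_{p(s)}\approx\big(Q,\ t_{m+s},\ [f^{(d)}(t_{m+s})]_{i-dm+s}\big).$$
Given $Q$, the time $t_{m+s}$ specifies $T$ to precision $\delta^s$. The last entry then specifies $\psi(T)$ to that precision, because
$$\psi(T)=\delta^{-(i-dm)}(f-f_Q)^{(d)}(t_{m+s})+O(\delta^s).$$
Both steps are reversible, which proves (5).

*Counting incidences.* Let
$$\mathcal I=\sum\mathbb P(P_\eta=U)\,\mathbb P(L_\eta=V),$$
summed over the values $(U,V)$ that $(P_\eta,L_\eta)$ takes with positive probability. Thus $\mathcal I$ is the expectation of the product of the marginal probabilities divided by the joint probability. Jensen's inequality, (3), (5) and Lemma 3(b) give
$$\mathcal I\ge e^{\operatorname{Ent}(P_\eta,L_\eta)-\operatorname{Ent}P_\eta-\operatorname{Ent}L_\eta}=\delta^{H(p(\eta))+H(\ell(\eta))-H(p(\eta)\vee\ell(\eta))+o(1)}.$$

For each value of $Q$, let $\mu_Q$ and $\nu_Q$ be the laws of $P$ and $L$ restricted to the event that this value occurs, without normalization. Each term of $\mathcal I$ is the $\mu_Q\times\nu_Q$ measure of a product of two $\delta^\eta$-squares on which $|Y-A-BT|\lesssim\delta^\eta$. For a given $Q$, these products are disjoint. Lemma 4 and Cauchy–Schwarz in $Q$ give
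$$\mathcal I\lesssim\delta^\eta\sum_{r\in[\delta^\eta,1]\text{ dyadic}}r^{-3/2}\Big(\sum_Q\|\mu_Q\|_r^2\Big)^{1/2}\Big(\sum_Q\|\nu_Q\|_r^2\Big)^{1/2}.$$
For $r=\delta^s$, (3) and (5) show that
$$\sum_Q\|\mu_Q\|_r^2=\sum_U\mathbb P(P_s=U)^2\le\delta^{H(p(s))-o(1)}.$$
The same holds for $\nu_Q$ and $\ell(s)$. Comparing the two bounds on $\mathcal I$ and letting $\delta\to0$, we obtain
$$H(p(\eta))+H(\ell(\eta))-H(p(\eta)\vee\ell(\eta))\ \ge\ \eta+\tfrac12\min_{0\le s\le\eta}\big[H(p(s))+H(\ell(s))-3s\big].$$

*Differentiating.* Subtract $H(y)$ from both sides, divide by $\eta$, and let $\eta\to0$. For $d=0$ the result is
$$a\ge1+\tfrac12\min\{0,\ 2a+b+\tau-3\}.$$
Hence $a<1$ implies $b+\tau\le1$. In the same way, the case $d=1$ shows that $b<1$ implies $c+\tau\le1$.

Now suppose that $a<1$, so that $b\le1-\tau$. If $\tau>0$, then $b<1$, and so $c\le1-\tau$. If $\tau=0$, the bound on $c$ is trivial. ∎

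## 5. Differentiability on the edge

Rademacher's theorem provides the two derivatives along the edge. Property (H2) provides the other two.

**Lemma 6.** *$H$ is differentiable at $\mathbf x(i,m)$ for almost every $(i,m)\in\mathbb R\times(0,\infty)$.*

*Proof.* Let $\Lambda=\{\mathbf x(i,m):i\in\mathbb R,\ m>0\}$, and fix $n\in\{3,4\}$. We first show that for almost every $x\in\Lambda$ there is a number $D_n$ such that, as $r\to0$,
$$\Delta_n^hH(w)=D_nh+o(r)\qquad\text{uniformly for } w,\ w+he_n\in\mathcal C\cap B(x,r).\tag{6}$$

Work in a hyperplane $\{x_n=\sigma\}$ that meets $\Lambda$. Call a point of it a *test point* if it is interior to $\mathcal C$ and its other three coordinates are rational. Since $H$ is Lipschitz, for almost every $\sigma$ the derivative $\partial_nH$ exists at all test points. Fix such a $\sigma$. Write $q\prec q'$ if each of the other three coordinates of $q$ is strictly smaller than that of $q'$. By (H2), test points $q\prec q'$ satisfy $\partial_nH(q)\ge\partial_nH(q')$.

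The key observation is that the slice $\Lambda_\sigma=\Lambda\cap\{x_n=\sigma\}$ is totally ordered by $\prec$. Indeed,
$$\Lambda_\sigma=\{(\sigma+2m,\sigma+m,\sigma,m):m>0\}\quad(n=3),$$
$$\Lambda_\sigma=\{(i,i-\sigma,i-2\sigma,\sigma):i\in\mathbb R\}\quad(n=4).$$
Every $x\in\Lambda_\sigma$ is a limit of test points, because $x+\varepsilon e_4$ (for $n=3$) and $x+\varepsilon(e_2+2e_3)$ (for $n=4$) are interior to $\mathcal C$ for small $\varepsilon>0$. So there is a test point strictly between any two points of $\Lambda_\sigma$.

For $x\in\Lambda_\sigma$, with $q$ ranging over test points, define
$$D^-(x)=\sup_{q\succ x}\partial_nH(q),\qquad D^+(x)=\inf_{q\prec x}\partial_nH(q).$$
Then $D^-(x)\le D^+(x)$, and $D^+(x')\le D^-(x)$ whenever $x\prec x'$. The open intervals $(D^-(x),D^+(x))$ are therefore disjoint, so all but countably many are empty. The functions $D^\pm$ are measurable on $\Lambda$, being countable suprema and infima. By Fubini's theorem, $D^-=D^+$ almost everywhere on $\Lambda$.

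At such a point $x$, let $D_n$ be the common value. Given $\varepsilon>0$, choose test points $q\prec x\prec q'$ at which $\partial_nH$ is within $\varepsilon$ of $D_n$. For small $r$, (H2) traps $\Delta_n^hH(w)$ between the increments of $H$ along the lines $q'+\mathbb Re_n$ and $q+\mathbb Re_n$, taken over the same interval $[w_n,w_n+h]$. These increments are $\partial_nH(q')h+o(r)$ and $\partial_nH(q)h+o(r)$. Since $\varepsilon$ is arbitrary, (6) follows.

Now take $x\in\Lambda$ at which (6) holds for $n=3,4$ and at which the restriction $H|_\Lambda$ is differentiable. By Rademacher's theorem, almost every $x$ qualifies. Join $x$ to a nearby point $w=(i',j',k',m')\in\mathcal C$ by the path
$$x\ \to\ \mathbf x(i',i'-j')\ \to\ (i',j',2j'-i',m')\ \to\ w .$$
Its vertices lie in $\mathcal C$. The first step is along $\Lambda$, the second is parallel to $e_4$, and the third is parallel to $e_3$. Each displacement is linear in $w-x$. Hence each step changes $H$ by a linear function of $w-x$, up to an error $o(|w-x|)$. ∎

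## 6. Proof of Proposition 2

Put $\Phi(i,m)=H(\mathbf x(i,m))$. Let $S$ be the set of $i\in(0,1)$ for which $H$ is differentiable at $\mathbf x(i,m)$ for almost every $m\in(0,1)$. By Lemma 6, $S$ has full measure. We regard $a,b,c,\tau$ as functions of $(i,m)$.

By (H1), $b=0$ when $m>i$, and $c=0$ when $m>i/2$. By (H2), for $i'<i$ in $S$ and almost every $m$,
$$\varphi'(m)\le\tau(i,m)\le\tau(i',m).\tag{7}$$
The chain rule gives $\partial_m\Phi=\tau-b-2c$. For $i\in S$ we may therefore define
$$W(i)=\Phi(i,1)-\int_0^1\tau(i,m)\,dm=\Phi(i,0)-\int_0^ib\,dm-2\int_0^{i/2}c\,dm.\tag{8}$$
By (H1), (H3) and (7),
$$\alpha\ge\Phi(1,1)\ge\Phi(i,1)\ge W(i)+\varphi(1)\ge W(i)+u .$$
It remains to show that $\sup_S W\ge\gamma$.

**Step 1.** *If $i\in S$ and $a(i,m)<1$ for almost every $m\in(0,1)$, then $W(i)\ge\gamma i$.*

Lemma 5 and (7) give $b,c\le1-\varphi'(m)$ for almost every $m$. By (8) and (H3),
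$$W(i)\ge vi-\big(i-\varphi(i)\big)-2\Big(\frac i2-\varphi\Big(\frac i2\Big)\Big)\ge(2u+v-2)\,i\ge\gamma i .$$

**Step 2.** *If $i,i-h\in S$ and $0<h\le m\le1$, then*
$$W(i)-W(i-h)\ \ge\ R(m):=H(\mathbf x(i,m))-H(\mathbf x(i,m)-he_1).\tag{9}$$

Write $x=\mathbf x(i,m)$ and $x^-=x-he_1$. The point $x^-$ lies in $\mathcal C$ because $h\le m$. For $\eta>0$ we have $\mathbf x(i,m+\eta)-he_1\le x^-+\eta e_4$, with equal first coordinates. So (H2) gives $R(m+\eta)\ge\Delta_1^hH(x^-+\eta e_4)$. Therefore
$$\begin{aligned}R(m+\eta)-R(m)&\ge\Delta_1^hH(x^-+\eta e_4)-\Delta_1^hH(x^-)\\&=\Delta_4^\eta H(x)-\Delta_4^\eta H(x^-)\\&\ge\Delta_4^\eta H(x)-\Delta_4^\eta H(\mathbf x(i-h,m)).\end{aligned}$$
The last line uses (H2) again, with $\mathbf x(i-h,m)\le x^-$.

The function $R$ is Lipschitz, and we have shown that $R'(m)\ge\tau(i,m)-\tau(i-h,m)$ almost everywhere on $[h,1]$. By (7), the right side is nonpositive almost everywhere on $[0,1]$. Hence
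$$R(1)-R(m)\ge\int_0^1\big(\tau(i,s)-\tau(i-h,s)\big)\,ds .$$
When $m=1$, the second and third coordinates of the points involved are negative. So (H1) gives $R(1)=\Phi(i,1)-\Phi(i-h,1)$. Rearranging yields (9).

**Step 3.** Since $R\ge0$, the function $W$ is nondecreasing on $S$. Extend it to a nondecreasing function on $(0,1)$. By (8), $W(i)\ge-2i$ on $S$, so $W(0+)\ge0$.

Let $i\in S$ be a point at which $W$ is differentiable. Divide (9) by $h$ and let $h\to0$ with $i-h\in S$. This gives $W'(i)\ge a(i,m)$ for almost every $m\in(0,1)$. Together with Step 1, it shows that for almost every $i\in(0,1)$,
$$W'(i)\ge1\qquad\text{or}\qquad W(i)\ge\gamma i .$$

Let $i_0$ be the supremum of those $i\in(0,1)$ with $W(i)\ge\gamma i$, and let $i_0=0$ if there are none. If $i_0=1$, then $W(1-)\ge\gamma$. Otherwise $W(i_0+)\ge\gamma i_0$, and $W'\ge1$ almost everywhere on $(i_0,1)$. Since $W$ is nondecreasing and $\gamma\le1$,
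$$W(1-)\ge\gamma i_0+(1-i_0)\ge\gamma .$$
In either case $\sup_S W\ge\gamma$, and so $\alpha\ge u+\gamma$. This proves Proposition 2, and with it Theorem 1. ∎

## References

These are cited for history and credit. The proof uses none of their results as an input.

[CPZ] A. Cohen, C. Pohoata, D. Zakharov, *Lower bounds for incidences*, arXiv:2409.07658.

[FLO] K. Fässler, J. Liu, T. Orponen, *On the Hausdorff dimension of circular Furstenberg sets*, Discrete Analysis (2024).

[FR] Y. Fu, K. Ren, *Incidence estimates for $\alpha$-dimensional tubes and $\beta$-dimensional balls in $\mathbb R^2$*, J. Fractal Geom. 11 (2024), 1–30.

[GGM] S. Gan, L. Guth, D. Maldague, *An exceptional set estimate for restricted projections to lines in $\mathbb R^3$*, J. Geom. Anal. 34 (2024).

[GHORT] J. Green, T. L. J. Harris, Y. Ou, K. Ren, S. Tammen, *Incidence bounds related to circular Furstenberg sets*, arXiv:2502.10686.

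[GSW] L. Guth, N. Solomon, H. Wang, *Incidence estimates for well spaced tubes*, Geom. Funct. Anal. 29 (2019).

[L] J. Liu, *Dimension estimates on circular $(s,t)$-Furstenberg sets*, Ann. Fenn. Math. 48 (2023).

[OS] T. Orponen, P. Shmerkin, *Projections, Furstenberg sets, and the ABC sum-product problem*, arXiv:2301.10199.

[R] K. F. Roth, *On a problem of Heilbronn, II*, Proc. London Math. Soc. 25 (1972).

[W1] T. Wolff, *A Kakeya-type problem for circles*, Amer. J. Math. 119 (1997).

[W2] T. Wolff, *Local smoothing type estimates on $L^p$ for large $p$*, Geom. Funct. Anal. 10 (2000).

[X] Xiang Xie, *Falconer estimate for circular and cinematic Furstenberg problem*, arXiv:2610.35213.

[Y] Ying Xie, *What the Machine Invented: Mining New Mathematical Instruments from OpenAI's October 2026 Release of AI-Generated Mathematics*, arXiv:2610.17090.

[Z] J. Zahl, *On maximal functions associated to families of curves in the plane*, arXiv:2307.05894.
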